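# Fujita's very ampleness conjecture fails for Gorenstein terminal singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** In each dimension $n\ge3$ we show that there is no integer $m\ge 1$ such that $K_X+mL$ is very ample for every ample Cartier divisor $L$ on every projective $n$-fold $X$ with Gorenstein canonical singularities. For $n\ge4$ this already fails for Gorenstein terminal singularities. The examples have one cyclic quotient singular point and a torus action of complexity one. We also prove Fujita's very ampleness conjecture for all smooth varieties with such an action, and for all non-rational ones with Gorenstein canonical singularities.

## 1. Introduction

We work over $\mathbb C$. Fujita's conjecture, as stated in [Pa] and [AI], concerns a projective $n$-fold $X$ that is smooth or mildly singular, and an ample Cartier divisor $L$. It predicts that $K_X+mL$ is free for $m\ge n+1$ and very ample for $m\ge n+2$. The natural singular class is that of Gorenstein rational (equivalently, Gorenstein canonical) singularities, for which Fujita proved the corresponding nefness statement [Fu].

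### Previous results

- Very ampleness holds for smooth surfaces (Reider [Re]) and for surfaces with rational double points (see Larsen–Tenie [LT]).
- It holds for Gorenstein toric varieties (Payne [Pa]).
- Dao [Da] recently proved it for projective bundles over curves. According to [Da], a proof of the smooth freeness conjecture was announced by OpenAI in October 2026, while very ampleness has seen little progress.
- For Gorenstein canonical singularities, a bound on $m$ quadratic in $n$ gives freeness and separation of distinct points (Angehrn–Siu and Kollár; see [Ko, §5]).
- A *complexity-one $T$-variety* is a normal $n$-fold with an effective action of a torus $T$ of dimension $n-1$. Altmann and Ilten [AI] proved the freeness conjecture for those with Gorenstein rational singularities. They state the very ampleness conjecture but do not settle it.

### New results

**Theorem A.** *Let $p\ge n\ge3$ be integers. There are a projective complexity-one $T$-variety $X$ of dimension $n$ and an ample Cartier divisor $L$ with the following properties.*

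1. *$X$ has exactly one singular point $o$. It is a Gorenstein cyclic quotient singularity, hence canonical, and it is terminal if $n\ge4$.*
2. *For every $1\le m<p$, the system $|K_X+mL|$ fails to separate tangent vectors at $o$.*

*There is also a polarized $n$-fold $(X',L')$ with $K_{X'}$ ample, singular only at two points of the same type, such that $K_{X'}+mL'$ is not very ample for $1\le m<p$.*

Taking $p=n+3$ disproves the singular form of the conjecture. Letting $p$ grow shows that no function of $n$ can replace $n+2$, in contrast with freeness and separation of points. By the result for surfaces, dimension three is the smallest possible for canonical singularities.

For a complexity-one $T$-variety, $\mathbb C(X)^T$ is the function field of a smooth projective curve $Y$. Let $\varphi\colon X\dashrightarrow Y$ be the quotient map.

**Theorem B.** *Let $X$ be a projective complexity-one $T$-variety of dimension $n$ with Gorenstein rational singularities. Suppose that $X$ is smooth at every fixed point where $\varphi$ is undefined. Then $K_X+mL$ is very ample for every ample Cartier divisor $L$ and every $m\ge n+2$.*

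The hypothesis holds when $X$ is smooth. It also holds when $X$ is not rational: then $Y$ has positive genus, and $\varphi$ is a morphism because the singularities are rational. Theorem A shows that the hypothesis cannot be dropped.

We do not decide the conjecture for arbitrary smooth varieties, or for Gorenstein terminal threefolds.

### The idea

O'Dorney [OD] studies the ring $S_D=\bigoplus_d H^0(\mathbb P^1,\lfloor dD\rfloor)$ of a $\mathbb Q$-divisor through lattice points in cones. When $D$ is supported at two points, the generators correspond to best rational approximations. For
$$D=\tfrac1p[0]-\tfrac1q[\infty]$$
these are $\frac1p,\frac1{p+1},\dots,\frac1q$, so there is a generator in each degree from $p$ to $q$. If $q>p(p+1)$, the three-point divisor
$$D'=D-\tfrac1{p+1}[1]$$
still has positive degree.

The inclusion $S_{D'}\subset S_D$ then gives a contractible curve $C$, whose affine part is the orbit closure over $1\in\mathbb P^1$ in $\operatorname{Spec}S_D$. Embedding $C$ requires the generators of degrees up to $2p-1$. Its canonical degree, however, is governed by the third denominator and is only about $p$. We add variables to make the ambient space Gorenstein. Since $C$ is contractible, we can give it degree one, much as in Miranda's examples of small Seshadri constants [La, §5.2].

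In Theorem B, the case that vanishing theorems do not reach is handled by lattice points, comparing $X$ with a two-point divisor of the same kind.

## 2. Proof of Theorem A

### 2.1. The local model

Choose a prime $N>p^2$ and put $q=p+N$. Then $\gcd(p,q)=1$. Choose positive integers $b_1,\dots,b_{n-2}$ with sum $2p$, taking $b_1=p$ if $n\ge4$. All $b_j$ are less than $N$. Grade the domain
$$B=\mathbb C[x,y,t,s,z_1,\dots,z_{n-2}]\big/\big(x^p-y^q-s\,t^{p+1}\big)$$
by
$$\deg x=q,\quad \deg y=p,\quad \deg t=N,\quad \deg s=p^2-N,\quad \deg z_j=-b_j .$$
The equation is homogeneous, since $p^2-N+(p+1)N=pq$. The variables $x,y,t$ have positive degree and the others have negative degree. Put
$$U=\operatorname{Proj}B_{\ge0}=\big(\operatorname{Spec}B\setminus\{x=y=t=0\}\big)/\mathbb G_m,\qquad U_0=\operatorname{Spec}B_0 .$$
Let $\pi\colon U\to U_0$ be the natural projective morphism, and define
$$C=\{s=z_1=\dots=z_{n-2}=0\}\subset U,\qquad H=\{t=0\}\subset U .$$
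Thus $C$ is the irreducible projective curve $x^p=y^q$ in $\mathbb P(q,p,N)$. Let $o\in C$ be the point where only $t$ is nonzero.

**Proposition 1.**

1. *$\pi$ contracts $C$ to a point $0$, and $U\setminus C\to U_0\setminus\{0\}$ is an isomorphism.*
2. *The only singular point of $U$ is $o$. It is a Gorenstein cyclic quotient singularity, terminal if $n\ge4$.*
3. *$H$ is a Cartier divisor missing $o$, and $H\cdot C=1$.*
4. *$K_U\sim(p-1)H$.*
5. *$C\setminus H\cong\operatorname{Spec}\big(\mathbb C+\lambda^p\mathbb C[\lambda]\big)$, with $o$ at $\lambda=0$.*

*Proof.* (1) A nonconstant monomial $f$ of degree zero involves one of $x,y,t$. Hence the preimage of $\{f\ne0\}\subset U_0$ is $\operatorname{Spec}B[1/f]_0=\operatorname{Spec}B_0[1/f]$. These monomials cut out a single point $0$ in $U_0$, and they cut out the set $C$ in $U$.

(2) We use two charts. On $\{t\ne0\}$, eliminate $s$ and set $t=1$. This identifies the chart with $\mathbb A^n/\mu_N$, where the weights on $x,y,z_1,\dots,z_{n-2}$ are
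$$(p,\ p,\ -b_1,\dots,-b_{n-2})\pmod N .$$
They are all nonzero modulo the prime $N$, and their sum is zero. So $o$ is an isolated Gorenstein quotient singularity.

Suppose $n\ge4$. For any nontrivial element of $\mu_N$, the weights $p$ and $-b_1=-p$ together contribute $1$ to its age, and the remaining weights contribute a positive amount. The singularity is therefore terminal by the Reid–Tai criterion [Ri].

Along $t=0$ we have $x^p=y^q\neq0$, so the chart $\{xy\ne0\}$ covers the rest of $U$. Choose a Laurent monomial $g$ in $x,y$ of degree $1$, and put
$$\theta=\frac{x^p}{y^q},\qquad t'=\frac{t}{g^{N}},\qquad s'=\frac{s\,g^{N(p+1)}}{y^q},\qquad z_j'=z_j\,g^{b_j}.$$
These functions and $\theta^{-1}$ generate the coordinate ring of the chart. The equation becomes
$$\theta=1+s'\,t'^{\,p+1}. \tag{2.1}$$
The chart is thus the open subset $\theta\ne0$ of the affine space with coordinates $t',s',z'_1,\dots,z'_{n-2}$. In particular it is smooth.

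(3) The divisor $H$ lies in the second chart, where it is the hyperplane $t'=0$. In that chart $C$ is the $t'$-axis.

(4) The functions $\theta,t',z'_1,\dots,z'_{n-2}$ form a basis of the group of degree-zero Laurent monomials in $x,y,t,z_1,\dots,z_{n-2}$. The monomial
$$\xi=xyz_1\cdots z_{n-2}/t$$
has degree $q+p-2p-N=0$. Consider the rational form
$$\Omega=\xi\; d\log\theta\wedge d\log t'\wedge d\log z_1'\wedge\dots\wedge d\log z'_{n-2}.$$
On the cover $\mathbb A^n$ of the first chart, it pulls back to a nonzero constant times $dx\wedge dy\wedge dz_1\wedge\dots\wedge dz_{n-2}$. So it generates $\omega_U$ on that chart.

On the second chart, $\xi=\theta^k z_1'\cdots z_{n-2}'/t'$ for some integer $k$. By (2.1), $d\theta\wedge dt'=t'^{\,p+1}ds'\wedge dt'$. Therefore
$$\Omega=\theta^{k-1}\,t'^{\,p-1}\,ds'\wedge dt'\wedge dz_1'\wedge\dots\wedge dz'_{n-2},$$
and $\operatorname{div}\Omega=(p-1)H$.

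(5) The coordinate ring of $C\setminus H$ is $\big(\mathbb C[x,y]/(x^p-y^q)\big)^{\mu_N}$. It is generated by the monomials $x^iy^{N-i}$ with $0\le i\le N$. Set $x=\tau^q$, $y=\tau^p$ and $\lambda=\tau^N$. Then
$$x^iy^{N-i}=\lambda^{p+i}.$$
Since $N\ge p-1$, these powers generate $\mathbb C+\lambda^p\mathbb C[\lambda]$. ∎

Consider the diagonal substitutions that multiply $x^p$, $y^q$ and $st^{p+1}$ by a common scalar. Modulo the grading torus, they form a torus $T$ of dimension $n-1$. It acts effectively on $U$ and $U_0$.

### 2.2. Compactification and polarization

Take a $T$-equivariant projective closure of $U_0$. By Proposition 1, $U_0\setminus\{0\}$ is smooth. Equivariant resolution, with centers over the boundary, gives a projective $T$-variety $X_0\supset U_0$ that is smooth away from $0$.

Glue $U$ to $X_0\setminus\{0\}$ along $U\setminus C\cong U_0\setminus\{0\}$. The result is a $T$-variety $X$ whose only singular point is $o$. It has a proper morphism $\pi\colon X\to X_0$ whose only positive-dimensional fiber is $C$.

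The closure $\overline H\subset X$ misses $o$, so it is Cartier. Since $\overline H\cdot C=1$, it is ample on every fiber of $\pi$, and hence $\pi$-ample. Therefore
$$L=\overline H+\pi^*G$$
is ample for a sufficiently ample Cartier divisor $G$ on $X_0$. In particular $X$ is projective. By Proposition 1,
$$L\cdot C=1,\qquad K_X\cdot C=p-1. \tag{2.2}$$

### 2.3. Failure of very ampleness

Let $A=K_X+mL$ with $1\le m<p$. By Proposition 1(5), the cotangent space of $C$ at $o$ has basis $\lambda^p,\dots,\lambda^{2p-1}$. It has dimension $p$.

By (2.2), $A$ pulls back to $\mathcal O(p-1+m)$ on the normalization $\mathbb P^1$ of $C$. A section of $A|_C$ vanishing at $o$ pulls back to a section vanishing to order at least $p$ at $\lambda=0$. Such sections form a space of dimension at most
$$h^0(\mathbb P^1,\mathcal O(m-1))=m<p .$$
They cannot span the cotangent space of $C$ at $o$. That space is a quotient of the cotangent space of $X$, so $|A|$ does not separate tangent vectors at $o$.

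### 2.4. Examples with ample canonical class

Since $K_X\cdot C>0$, we can choose a very ample $G'$ on $X_0$ such that $K_X+\pi^*G'$ is ample. A general $R\in|2G'|$ is smooth and misses $0$. Let $f\colon X'\to X$ be the double cover branched along $\pi^*R$, and put $L'=f^*L$. Then $K_{X'}=f^*(K_X+\pi^*G')$ is ample.

The cover is étale near $C$, and the only singularities of $X'$ are the two points over $o$. The curve $C$ is homeomorphic to $\mathbb P^1$, so it lifts isomorphically to $X'$. The lift satisfies (2.2) for $L'$ and $K_{X'}$, and §2.3 applies. This proves Theorem A. ∎

**Example.** Take $n=3$, $p=6$ and $N=37$. The equation is $x^6-y^{43}=st^7$, and $x,y,t,s,z$ have degrees $43,6,37,-1,-12$. The singular point has type $\frac1{37}(1,1,-2)$. The sections of $K_X+5L$ on $C$ are spanned by $1,\lambda^6,\dots,\lambda^{10}$, and the cotangent vector $\lambda^{11}$ is missed.

## 3. Proof of Theorem B

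The case $n=1$ is classical, so let $n\ge2$. Fix $m\ge n+2$, take $L$ to be $T$-invariant, and put $A=\omega_X(mL)$. By [AI], $K_X+(m-1)L$ is free, so $A$ is ample. Curves are understood to be irreducible and reduced.

The length-two subschemes not separated by $A$ form a closed invariant subset of the projective scheme $\operatorname{Hilb}^2X$. By Borel's fixed point theorem, it suffices to prove:

- **(I)** $H^0(A)\to A/\mathfrak m_x^2A$ is surjective for every fixed point $x$;
- **(II)** $A$ separates any two distinct fixed points.

### 3.1. The combinatorial description

We recall three facts from [AI, §§2–4], which rest on work of Altmann–Hausen, Petersen–Süß and Ilten–Süß.

Let $M$ be the character lattice of $T$. Choose rational functions $\chi^u$ of weight $u\in M$, multiplicative in $u$. Let $\Omega_T$ be the wedge product of the forms $d\log\chi^u$ over a basis of $M$. The divisor $L$ determines a full-dimensional lattice polytope $\square\subset M_{\mathbb R}$ and concave piecewise affine functions $\Psi_P\colon\square\to\mathbb R$ for $P\in Y$, almost all zero. Put $\Psi=\sum_P\Psi_P\,[P]$.

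**(F1)** The graph of each $\Psi_P$ has integral vertices. We have $\deg\Psi\ge0$, with strict inequality in the interior of $\square$, and
$$H^0(X,dL)=\bigoplus_{u\in d\square\cap M}H^0\big(Y,\lfloor d\Psi(u/d)\rfloor\big)\chi^u .$$

**(F2)** Let $w\in M$ be interior to $m\square$, and let $\eta\ne0$ be a rational $1$-form on $Y$. Then $\chi^w\eta\wedge\Omega_T$ lies in $H^0(A)$ if and only if
$$\operatorname{ord}_P\eta+1+m\Psi_P(w/m)>0\quad\text{for all }P\in Y .$$
Equivalently, the weight-$w$ part of $H^0(A)$ is $H^0\big(Y,K_Y+\lceil m\Psi(w/m)\rceil\big)$.

**(F3)** Let $x$ be a fixed point where $\varphi$ is defined, and let $t$ be a local parameter at $P=\varphi(x)$. Then $x$ corresponds to a vertex $(v,\Psi_P(v))$ of the graph of $\Psi_P$, and $t^{-\Psi_P(v)}\chi^v$ generates $\mathcal O(L)$ at $x$. Let $\mathcal C$ be the tangent cone at this vertex to the polyhedron
$$\{(u,k):u\in\square,\ k\le\Psi_P(u)\}.$$
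The functions $t^{-k}\chi^u$, for lattice points $(u,k)\in\mathcal C$, define an equivariant map to the affine toric variety $Z$ of this semigroup. The map is étale at $x$.

### 3.2. A criterion using invariant curves

The following lemma combines Demailly's Seshadri-constant argument with the Koszul proof of Skoda's theorem; see [La, §§5.1, 9.6].

**Lemma 2.** *Let $S$ be a finite set of fixed points, with ideal sheaf $\mathfrak a$. Suppose that*
$$L\cdot\Gamma\ge\sum_{x\in S}\operatorname{mult}_x\Gamma$$
*for every invariant curve $\Gamma$. Then $H^0(A)\to H^0(A/\mathfrak a^2A)$ is surjective.*

*Proof.* Take an equivariant resolution $\nu\colon\widetilde X\to X$ with $\mathfrak a\mathcal O_{\widetilde X}=\mathcal O(-E)$ invertible. The divisor $\nu^*L-E$ has nonnegative degree on contracted curves, because $-E$ is relatively generated. It has nonnegative degree on the other invariant curves by hypothesis. By Borel's theorem applied to the Chow variety, every curve is algebraically equivalent to an effective sum of invariant curves. So $\nu^*L-E$ is nef.

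Put $\mathcal J_j=\nu_*\omega_{\widetilde X}(-jE)\subset\omega_X$ for $j\ge0$. The higher direct images of $\omega_{\widetilde X}(-jE)$ vanish by relative Kawamata–Viehweg vanishing. The divisor $m\nu^*L-(n+1)E$ is nef and big, so
$$H^1\big(X,\mathcal J_{n+1}(mL)\big)=0 .$$
Since the singularities are rational, $\omega_X/\mathcal J_{n+1}$ is supported on $S$. It remains to show that $\mathcal J_{n+1}\subset\mathfrak a^2\omega_X$.

The fibers of $\nu$ have dimension at most $n-1$. Hence $n$ general elements of $\mathfrak a$ generate $\mathcal O(-E)$ over a neighborhood of a given point of $S$. For $j\ge n$, their Koszul complex resolves $\omega_{\widetilde X}(-jE)$ by sums of sheaves $\omega_{\widetilde X}(-iE)$ with $j-n\le i\le j-1$. All these sheaves have vanishing higher direct images, so the complex stays exact under $\nu_*$. Thus $\mathcal J_j\subset\mathfrak a\mathcal J_{j-1}$. Apply this for $j=n+1$ and $j=n$. ∎

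Call a smooth fixed point *cuspidal* if its cotangent weights are
$$ae,\ be,\ e_3,\dots,e_n,$$
where $e,e_3,\dots,e_n$ is a basis of $M$, and $a,b$ are coprime with $2\le a<b$.

**Lemma 3.** *Let $x$ be a fixed point. Suppose either that $\varphi$ is defined at $x$, or that $x$ is smooth and not cuspidal. Then every invariant curve through $x$ is smooth at $x$.*

*Proof.* In the first case, (F3) reduces us to an invariant curve $\Gamma\subset Z$ through a point where $t=0$. Let $O$ be the orbit of the big torus of $Z$ containing the generic point of $\Gamma$.

If $t$ vanishes on $O$, the corresponding face of $\mathcal C$ does not contain $(0,-1)$. Its span then projects injectively to $M_{\mathbb R}$, so $T$ is transitive on $O$.

Otherwise the $T$-orbits in $O$ have codimension one. The invariant function $t$ is nonconstant on $\Gamma$, so $\Gamma$ is pointwise fixed. Hence $\dim O=1$.

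Either way $\Gamma=\overline O$. Orbit closures in a normal toric variety are normal, so $\Gamma$ is smooth.

In the second case, semi-invariant local coordinates reduce us to a linear action on $\mathbb A^n$. Its weights generate $M$, so any $k$ of them span a space of dimension at least $k-1$. An invariant curve through the origin therefore lies in a coordinate plane. If it is not an axis, it has an equation $x_1^b=c\,x_2^a$, where the two weights are $ae,be$ with $e\in M$ and $a,b$ coprime and positive. This curve is smooth unless $a,b\ge2$, in which case $x$ is cuspidal. ∎

Lemmas 2 and 3, with $S=\{x\}$, prove (I) at every fixed point that is not cuspidal.

### 3.3. Cuspidal points

Let $x$ be cuspidal. It is attractive for a one-parameter subgroup. By Białynicki-Birula's theorem it has an invariant neighborhood $\mathbb A^n\subset X$, with coordinates $x_1,\dots,x_n$ of the above weights. We may assume that $L$ is supported outside $\mathbb A^n$.

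A semi-invariant polynomial that is nonzero at the origin is constant. Since large multiples of $L$ are free, $L$ is effective. The affine set $X\setminus\operatorname{Supp}L$ has only constant invariants. It therefore has just one closed orbit, and so equals $\mathbb A^n$. Consequently
$$\bigcup_d H^0(X,dL)=\mathbb C[x_1,\dots,x_n].$$

Here $Y=\mathbb P^1$, with coordinate $\theta=x_1^b/x_2^a$. Choose integers with $\alpha a+\beta b=1$, and take $\chi^e=x_1^\alpha x_2^\beta$ and $\chi^{e_j}=x_j$. For $u\in M_{\mathbb R}$, let $\ell(u)$ be the coefficient of $e$, and let $\rho(u)$ be the sum of the other coefficients. For a lattice point $u$ in the nonnegative orthant, the polynomials of weight $u$ are $H^0(\lfloor\mathcal D(u)\rfloor)\chi^u$, where
$$\mathcal D(u)=\ell(u)\Big(\frac{\alpha}{b}[0]+\frac{\beta}{a}[\infty]\Big),\qquad \deg\mathcal D(u)=\frac{\ell(u)}{ab}.$$

Compare this with (F1). The polytope $\square$ lies in the orthant and agrees with it near $0$. We have $\Psi\le\mathcal D$, because large divisible multiples of $\Psi(u)$ are free at rational interior points $u$.

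Equality holds near $0$. Indeed, $1,x_1,\dots,x_n$ all lie in some $H^0(dL)$. Moreover, when $ab\mid\ell(u)$, the monomials of weight $u$ that omit $x_1$ or omit $x_2$ generate the line bundle of $\mathcal D(u)$.

Thus the functions $F_P=\mathcal D_P-\Psi_P$ are convex and vanish near $0$. Since $\deg\Psi\ge0$, they satisfy
$$0\le F_P(u)\le \frac{\ell(u)}{ab}. \tag{3.1}$$

Let $\gamma\in\mathbb Z^n$ have all entries equal to $1$, except that one entry may be $2$. To prove (I), it suffices to show that each form
$$x^\gamma\,d\log x_1\wedge\dots\wedge d\log x_n$$
is a global section of $A$. Its weight $w$ satisfies
$$\ell(w)=a\gamma_1+b\gamma_2,\qquad \rho(w)=\gamma_3+\dots+\gamma_n .$$
Up to sign, the form equals $\chi^w\theta^k\,d\log\theta\wedge\Omega_T$, where
$$k+\mathcal D_0(w)=\gamma_1/b,\qquad -k+\mathcal D_\infty(w)=\gamma_2/a .$$
By (F2), it suffices to show that $w/m$ is interior to $\square$ and that
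$$mF_0(w/m)<\frac{\gamma_1}{b},\qquad mF_\infty(w/m)<\frac{\gamma_2}{a},\qquad mF_P(w/m)<1\quad(P\ne0,\infty). \tag{3.2}$$

**The point $P=0$.** The polytope $\{F_0=0\}$ agrees with the orthant near $0$. By (F1), its vertices are lattice points at which $\mathcal D_0$ is integral, that is, at which $b$ divides $\ell$. It therefore contains the simplex with vertices $0,be,e_3,\dots,e_n$. Now
$$\ell(w)/b+\rho(w)<\textstyle\sum_i\gamma_i\le n+1<m,$$
so $w/m$ is interior to this simplex. Hence $w/m$ is interior to $\square$, and $F_0(w/m)=0$.

Suppose now that (3.2) fails at some $P\ne0$. Using the vertices of a face of the graph of $\Psi_P$ above $w/m$, write
$$w=\sum_v\lambda_v\,v,\qquad \sum_v\lambda_v=m,\qquad mF_P(w/m)=\sum_v\lambda_vF_P(v),$$
with $\lambda_v>0$ and each $(v,\Psi_P(v))$ integral. No $v$ is zero. Otherwise $F_P$, which is affine on this face and vanishes near $0$, would vanish on the whole face.

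**The point $P=\infty$.** Put
$$j_v=aF_\infty(v)=\beta\ell(v)-a\Psi_\infty(v),\qquad i_v=\frac{\ell(v)-bj_v}{a}=\alpha\ell(v)+b\Psi_\infty(v).$$
These are integers, and they are nonnegative by (3.1). Since $v\ne0$, we have $i_v+j_v+\rho(v)\ge1$.

Let $I=\sum\lambda_vi_v$ and $J=\sum\lambda_vj_v$. Then $aI+bJ=a\gamma_1+b\gamma_2$, and failure of (3.2) means $J\ge\gamma_2$. As $b>a$, it follows that $I+J\le\gamma_1+\gamma_2$. Hence
$$m\le I+J+\rho(w)\le n+1,$$
a contradiction.

**The points $P\ne0,\infty$.** Here $f_v=F_P(v)$ and $h_v=\ell(v)-abf_v$ are nonnegative integers, again by (3.1). Since $v\ne 0$, we have $f_v+h_v+\rho(v)\ge1$. Failure of (3.2) means $\sum\lambda_vf_v\ge1$, so
$$m\le \ell(w)+\rho(w)-(ab-1).$$
The right side is largest when $\gamma_2=2$. Therefore
$$m\le a+2b+(n-2)-ab+1=n+1-(a-2)(b-1)\le n+1,$$
again a contradiction. This completes the proof of (I).

### 3.4. Two fixed points

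Let $x\ne x'$ be fixed points. By (I), neither is a base point of $A$. Choose a semi-invariant section $\sigma$, of weight $w$, with $\sigma(x)\ne0$. If $\sigma(x')=0$, the points are separated.

Otherwise both lie in the affine invariant open set $X_\sigma=\{\sigma\ne0\}$. Invariant regular functions on $X_\sigma$ separate its fixed points, so they are not all constant. By normality they form the coordinate ring of an affine open subset of $Y$. Hence $\varphi$ is defined on $X_\sigma$ and is injective on its fixed points.

If no invariant curve contains both $x$ and $x'$, Lemmas 2 and 3 apply with $S=\{x,x'\}$ and separate them.

Suppose that an invariant curve $\Gamma$ contains both. If $\Gamma$ were the closure of a one-dimensional orbit, its boundary would be $\{x,x'\}$. Then $\sigma$ would have no zero on $\Gamma$, contradicting the ampleness of $A$. So $\Gamma$ is pointwise fixed, and therefore dominates $Y$.

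Apply (F3) at a general point of $\Gamma$, where $\Psi_P=0$. The point $v$ is then a vertex of $\square$, and
$$Z=\operatorname{Spec}\mathbb C[\kappa\cap M]\times\mathbb A^1,\qquad \kappa=\mathbb R_{\ge0}(\square-v).$$
The divisor $\Psi(v)$ is integral by (F1). Sections of $dL$ of weight other than $dv$ vanish on $\Gamma$, so ampleness gives $h^0(Y,d\Psi(v))\ge2$ for large $d$. Thus $\deg\Psi(v)\ge1$.

Since $X$ is Gorenstein, the interior lattice points of $\kappa$ are $u_0+(\kappa\cap M)$ for some $u_0$. This $u_0$ is the weight of a local generator of $\omega_X$, so $w=mv+u_0$.

We bound $u_0$ as in [Pa] and [AI]. By Carathéodory's theorem,
$$u_0=\sum_{i=1}^{k}c_i(v_i-v),\qquad k\le n-1,\quad c_i>0,$$
where the $v_i\ne v$ are vertices of $\square$. Each $c_i$ is at most $1$. Otherwise $u_0-(v_i-v)$ would be an interior lattice point of $\kappa$ outside $u_0+\kappa$.

It follows that $v+u_0/(n-1)\in\square$. Since $u_0$ is interior to $\kappa$, the point $w/m=v+u_0/m$ is interior to $\square$. Since $m-3\ge n-1$, concavity gives
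$$\deg m\Psi(w/m)\ \ge\ 3\deg\Psi(v)+(m-3)\deg\Psi\Big(v+\frac{u_0}{m-3}\Big)\ \ge\ 3 .$$

By (F2), the sections of $A$ of weight $w$ form a complete linear system of degree at least $2g(Y)+1$ on $Y$. This system is very ample. The ratios of these sections to $\sigma$ are regular at the distinct points $\varphi(x)$ and $\varphi(x')$, so one of them takes different values there. This proves (II), and with it Theorem B. ∎
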